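\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\title[Whittaker--Fourier coefficients on $\Mp_n$]{Whittaker--Fourier coefficients of cusp forms on $\Mp_n$:
a short proof of the Lapid--Mao reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\Mp}{\widetilde{\operatorname{Sp}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\stint}{\int^{st}}
\newcommand{\eisen}{\mathcal{E}}
\newcommand{\des}{\mathcal{D}_\psi}
\newcommand{\desinv}{\mathcal{D}_{\psi^{-1}}}
\newcommand{\whit}{\tilde{\mathcal{W}}}
\newcommand{\swrz}{\mathcal{S}}
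\newcommand{\lbar}{\overline{\ell}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lapid and Mao showed that their conjectural formula for Whittaker--Fourier coefficients on the metaplectic group
holds up to a product of explicitly defined local constants. We give a shorter proof of this theorem.
The Whittaker coefficient of the descent is computed from its definition, by repeating one Fourier expansion
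along a chain of unipotent groups. The local preparations come down to one elementary estimate.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{LM15} Lapid and Mao proposed a formula which compares the Whittaker--Fourier coefficient of a cusp form with its
Petersson norm, in the spirit of Ichino--Ikeda \cite{II} and Sakellaridis--Venkatesh \cite{SV}.
For the metaplectic group, where the formula generalizes a theorem of Waldspurger \cite{Wa}, they proved in \cite{LM}
that it holds up to a product of local constants. These constants were later evaluated at the finite places \cite{LM17}
and for real discrete series \cite{ILM}.

Our aim is to give a simpler proof of the main theorem of \cite{LM}. We begin with its statement.
Let $F$ be a number field with adeles $\A$ and let $\psi$ be a non-trivial character of $F\bs\A$.
Consider an isobaric representation $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ of $\GL_{2n}(\A)$, where the $\pi_i$ are distinct
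unitary cuspidal representations of groups $\GL_{2n_i}(\A)$. Assume that for each $i$ the function $L^S(s,\pi_i,\wedge^2)$ has a pole
at $s=1$ and $L^S(\frac12,\pi_i)\ne0$.
The descent of Ginzburg--Rallis--Soudry attaches to $\pi$ a cuspidal representation $\tilde\pi$ of $\Mp_n(\A)$,
generic for a character $\psi_{\tilde N}$ of the maximal unipotent subgroup $N'$ of $\Sp_n$.
Write $[X]=X(F)\bs X(\A)$ and, using measures of total mass one, put
\[
\whit^{\psi_{\tilde N}}(\tilde\varphi)=\int_{[N']}\tilde\varphi(u)\psi_{\tilde N}(u)^{-1}\,du,\qquad
(\tilde\varphi,\tilde\varphi^\vee)=\int_{[\Sp_n]}\tilde\varphi(g)\tilde\varphi^\vee(g)\,dg.
\]
The notion of a \emph{good} representation, the constants $c_{\pi_v}$ and the regularized integral $\stint$ are purely local.
They are recalled in \S\ref{sec: good}.

\begin{theorem}[{\cite[Theorem 6.2]{LM}}] \label{thm: main}
Every local component $\pi_v$ is good. Let $S$ be any finite set of places which contains the archimedean places, the even places,
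and those where $\pi$ or $\psi$ ramifies. If $\tilde\varphi\in\tilde\pi$ and $\tilde\varphi^\vee\in\tilde\pi^\vee$ are invariant under
$\Sp_n(\mathcal{O}_v)$ for all $v\notin S$, then
\begin{multline} \label{eq: main}
\whit^{\psi_{\tilde N}}(\tilde\varphi)\,\whit^{\psi_{\tilde N}^{-1}}(\tilde\varphi^\vee)=
2^{-k}\Delta^S\frac{L^S(\frac12,\pi)}{L^S(1,\pi,\sym^2)}\Big(\prod_{v\in S}c_{\pi_v}^{-1}\Big)\\
\times\stint_{N'(F_S)}(\tilde\pi(u)\tilde\varphi,\tilde\varphi^\vee)\psi_{\tilde N}(u)^{-1}\,du,
\end{multline}
where $\Delta^S=\prod_{i=1}^n\zeta_F^S(2i)$.
\end{theorem}

Following Lapid and Mao, we obtain \eqref{eq: main} as the quotient of two Euler products: one for the Petersson pairing,
which is the residue of a known Rankin--Selberg integral, and one for the Whittaker coefficient of the descent.
The work lies in the second. In \cite{LM} it starts from the formula of \cite[Theorem 9.7]{GRS}, the outcome of a long
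sequence of root exchanges, conjugations and vanishing theorems. That formula is then brought to the required shape by a change of characters,
further conjugations and a non-linear substitution. The same procedure is used for unitary groups in \cite{LMu}.
Analogous reductions by descent for symplectic and even orthogonal groups appear in \cite{Jo} and \cite[\S\S8--9]{LMM}.

We do not use \cite[Theorem 9.7]{GRS}. Unfolding the theta series at the vector $(0,\dots,0,1)$ leads to a Fourier coefficient along
a unipotent group $R_{1-n}$. We join this group to the maximal unipotent subgroup $R_{2n}$ of $\Sp_{2n}$ by groups $R_j$
which are all given by one formula, and whose characters are restrictions of one linear form.
Each step of the chain is the same Fourier expansion, governed by the linear map $(y_p)\mapsto(y_{p-1}+y_p)$.
The terms outside the image of this map vanish because a certain matrix has non-zero $2n$-th power.
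The result comes out in the required shape.

The local part of the argument also shrinks. Since $\pi_v$ is unitary, the intertwining operator is only needed in its range of convergence.
Since we work with the given set $S$, we need neither the unramified value of $c_{\pi_v}$ nor
an irreducibility criterion for metaplectic principal series. The local non-vanishing theorem of \cite{GRS99} is not needed either.
This removes Propositions 4.1 and 5.4 and Remark 4.13 of \cite{LM} from the proof.
(Those statements also cover non-automorphic representations, and we do not reprove them.)
From the theory of the descent we quote the pole of the Eisenstein series, the basic properties of $\tilde\pi$ and the Rankin--Selberg integral.
All three are quoted in \cite{LM} as well, and no result proved there is assumed.

The tools themselves are known. Root exchange, and the use of an unramified place to kill Fourier coefficients, come from \cite{GRS}.
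Moving between Fourier coefficients by varying a grading is an idea of M\oe glin--Waldspurger \cite{MW} and Gomez--Gourevitch--Sahi \cite{GGS},
developed further in \cite{GGKPS}. The vanishing criterion is a simple instance of the moment map principle of \cite{GS}.
What we add is the particular chain, which takes care of the entire computation at once.

The paper is arranged as follows. Notation is fixed in \S\ref{sec: notation}, the local objects are defined in \S\ref{sec: local},
and the quoted results are stated in \S\ref{sec: global}. We compute the Whittaker coefficient of the descent in \S\ref{sec: whit}
and deduce Theorem \ref{thm: main} in \S\ref{sec: proof}.

\section{Notation and preliminaries} \label{sec: notation}

We keep the normalizations of \cite{LM}. The notation applies both globally and over a completion of $F$.

\subsection{Groups and group elements}
\begin{itemize}
\item $w_m$ is the antidiagonal $m\times m$ permutation matrix, $\breve x=w_mx^tw_m$ and $g^*=\breve g^{-1}$.
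We set $\mathfrak{s}=\{x\in\Mat_{2n}:\breve x=x\}$.
\item $\Sp_m\subset\GL_{2m}$ is the group of the form $\sm{}{w_m}{-w_m}{}$, and $G=\Sp_{2n}$. Its Lie algebra $\mathfrak{g}$
consists of the matrices $\sm ABCD$ with $D=-\breve A$ and $B,C\in\mathfrak{s}$.
\item $G'=\Sp_n$ is a subgroup of $G$ through $g\mapsto\diag(I_n,g,I_n)$, and $\tilde G=\Mp_n$.
\item $N$, $N'$ are the upper unitriangular subgroups of $G$, $G'$, and $K_v$, $K'_v$ are the standard maximal compact subgroups.
The cover splits over $N'$, over $G'(F)$ in the global case, and over $K'_v$ for odd finite $v$.
\item $P=M\ltimes U$ is the Siegel parabolic subgroup of $G$. We write $\varrho(m)=\diag(m,m^*)$ for $m\in\GL_{2n}$, and
$\ell(x)=\sm Ix0I$, $\lbar(x)=\sm I0xI$ for $x\in\mathfrak{s}$.
\item $V$ is the unipotent radical of the standard parabolic subgroup of type $\GL_1^n\times G'$, so that $N=V\rtimes N'$.
\item $N^\sharp=\{u\in N:u_{n,n+1}=\dots=u_{n,2n}=0\}$. For a row vector $a$ of length $n$ let $a^+=\varrho\sm{I_n}x0{I_n}$, where $x$ has last row $a$
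and is otherwise zero. The elements $a^+$ represent $N^\sharp\bs N$.
\item $\XX$ is the space of matrices $x=\sm{x_1}{x_2}0{\breve x_1}\in\mathfrak{s}$ with $n\times n$ blocks, and $\bar x$ is the last row of $x_1$.
\item $\gamma=\left(\begin{smallmatrix}&I_n&&\\&&&I_n\\-I_n&&&\\&&I_n&\end{smallmatrix}\right)$ and $V_\gamma=V\cap\gamma^{-1}N\gamma$.
\end{itemize}
If $X$ lies in the Lie algebra of $N$ and has $n\times n$ blocks $X_{ij}$, then $\gamma X\gamma^{-1}=\sm ABCD$ with
\begin{equation} \label{eq: gamma}
A=\begin{pmatrix}X_{22}&\breve X_{13}\\0&-\breve X_{11}\end{pmatrix},\qquad
B=\begin{pmatrix}0&X_{23}\\0&0\end{pmatrix},\qquad
C=-\begin{pmatrix}X_{12}&X_{14}\\0&\breve X_{12}\end{pmatrix}.
\end{equation}
The Lie algebra of $V$ is cut out by $X_{22}=X_{23}=0$. Hence $\gamma^{-1}\lbar(\XX)\gamma$ represents $V_\gamma\bs V$.

\subsection{Characters and measures}
Define
\begin{align*}
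\psi_N(u)&=\psi(u_{1,2}+\dots+u_{2n-1,2n}),&&u\in N,\\
\psi_{\tilde N}(u)&=\psi(u_{1,2}+\dots+u_{n-1,n}-\tfrac12u_{n,n+1}),&&u\in N'\subset\GL_{2n}.
\end{align*}
We extend $\psi_{\tilde N}$ to $N$ trivially on $V$.
Any other non-degenerate choice of characters, unramified outside $S$, is conjugate to this one (for a suitable $\psi$) by diagonal matrices
of $S$-units. Such a conjugation only translates the vectors in \eqref{eq: main}.

Local Haar measures come from the integral gauge forms and the self-dual measure for $\psi_v$.
Their products are the Tamagawa measures, for which $[G']$ and the quotients of unipotent groups have volume one.

\subsection{Weil representation}
The map $u\mapsto((u_{n,n+i})_{i=1}^{2n},\frac12u_{n,3n+1})$ takes $V$ onto the Heisenberg group of dimension $2n+1$.
Pull back the Schr\"odinger model of the Weil representation for $\psi^{-1}$, and twist it by the character $\psi(u_{1,2}+\dots+u_{n-1,n})$ of $V$.
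This gives a representation $\omega$ of $V\rtimes\tilde G$ on Schwartz functions of $n$ variables.
With $\xi=(0,\dots,0,1)$, the usual formulas for this model give
\begin{equation} \label{eq: weil}
\psi_{\tilde N}(u)^{-1}\,\omega(ua^+)\Phi(\xi)=\chi(u)^{-1}\Phi(\xi+a),\qquad u\in N^\sharp,
\end{equation}
where $\chi$ is the character
\[
\chi(u)=\psi\Big(-\sum_{i<n}u_{i,i+1}+\sum_{n<i<2n}u_{i,i+1}+u_{n,2n+1}+\tfrac12u_{n,3n+1}\Big).
\]
Let $f\in\mathfrak{s}$ have ones at the entries $(p+1,p)$ and zeros elsewhere. By \eqref{eq: gamma},
\begin{equation} \label{eq: lambda}
\chi(\exp X)=\psi(\lambda(\gamma X\gamma^{-1})),\qquad\text{where}\quad\lambda\sm ABCD=\tr(fA)-\tfrac12C_{n,n+1}.
\end{equation}

\section{The local descent} \label{sec: local}

In this section we fix a place and omit it from the notation. Thus $\pi$ is an irreducible, unitary, generic and self-dual representation of $\GL_{2n}(F)$.

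Let $I(\pi)$ consist of the smooth functions $W$ on $U\bs G$ such that $m\mapsto\delta_P(m)^{-\frac12}W(mg)$ lies in the $\psi_N$-Whittaker model
of $\pi$ for every $g$. Put $W_s(g)=\abs{\det m}^sW(g)$ for $g\in U\varrho(m)K$.
Right translation of the functions $W_s$ is the induced representation $I(\pi,s)$.
With $w=\varrho(\diag(1,-1,\dots,1,-1))\sm{}{I_{2n}}{-I_{2n}}{}$, the intertwining operator is the meromorphic continuation of
\[
(M(s)W)_{-s}(g)=\int_UW_s(wug)\,du.
\]
The exponents of a unitary generic representation lie in $(-\frac12,\frac12)$, so those of $\pi\abs{\det}^{\frac12}$ are positive.
Hence $I(\pi,\frac12)$ is a standard module and $s=\frac12$ is in Langlands's cone of convergence.
In particular $M(s)$ is holomorphic and non-zero there.

\subsection{Local Fourier--Jacobi transform}
For $W\in I(\pi)$, $\Phi\in\swrz(F^n)$ and $g\in\tilde G$ set, as in \cite{GRS98},
\[
A^\psi(W,\Phi,g,s)=\int_{V_\gamma\bs V}W_s(\gamma ug)\,\omega(ug)\Phi(\xi)\,du.
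\]
This is equivariant for right translation by $\tilde G$, so it suffices to study it at $g=e$.
There, by \eqref{eq: gamma}--\eqref{eq: lambda},
\begin{equation} \label{eq: A}
A^\psi(W,\Phi,e,s)=\int_{\XX}W_s(\lbar(x)\gamma)\,\Phi(\xi-\bar x)\,\psi(\tfrac12x_{n,n+1})\,dx.
\end{equation}
At a place outside $S$ let $\Phi^\circ$ be the characteristic function of $\mathcal{O}^n$ and let $W^\circ$ be the $K$-fixed vector with $W^\circ(e)=1$.
The proof of the next lemma is a shortened form of the argument with minors in \cite[Lemma 4.5]{LM}.

\begin{lemma} \label{lem: conv}
The integral \eqref{eq: A} converges absolutely for all $s$. For $(W^\circ,\Phi^\circ)$ its integrand is the characteristic function of
$\XX(\mathcal{O})$, so its value is $1$.
\end{lemma}

\begin{proof}
Use the sup norm if $F$ is $p$-adic and the Euclidean norm otherwise.
Let $h_p\ge1$ be the distance from the $p$-th row of
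\[
(x\ \ I_{2n})=\begin{pmatrix}x_1&x_2&I_n&0\\0&\breve x_1&0&I_n\end{pmatrix}
\]
to the span of the rows below it. Then $h_p\cdots h_{2n}$ is the norm of the exterior product of the rows $p,\dots,2n$.
In particular $H:=h_1\cdots h_{2n}\ge\max(1,\norm x)$.
If $\lbar(x)\in NtK$ with $t$ diagonal, the $h_p$ are the norms of the last $2n$ entries of $t$, so the ratios $h_p/h_{p+1}$ are the norms
of the simple roots of $M$ at $t$. Let $\beta$ be the maximum of $1$ and these ratios, and let $\alpha=\norm{(\bar x,1)}$.

Define $h_1',\dots,h_n'$ in the same way for $(x_1\ I_n)$, so that $h_n'=\alpha$.
Deleting the second and fourth block columns kills the last $n$ rows and does not increase distances, whence $h'_p\le h_p$.
Since $x_1$ and $\breve x_1$ have the same minors,
\[
h_{n+1}\cdots h_{2n}=h'_1\cdots h'_n\le\alpha\,h_1\cdots h_{n-1}\le\alpha\beta^{n(n-1)}h_{n+1}\cdots h_{2n-1}.
\]
Thus $h_{2n}\le\alpha\beta^{n(n-1)}$. As $h_p\le\beta^{2n}h_{2n}$, we get $H\le(\alpha\beta)^d$ with $d=2n^2(n+1)$.

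If $F$ is $p$-adic, then $\alpha$ and $\beta$ are bounded on the support of the integrand, hence so is $x$.
For $(W^\circ,\Phi^\circ)$ we have $\alpha=\beta=1$ on the support, so $x$ is integral, and for integral $x$ the integrand is $1$.
If $F$ is archimedean, then $W_s$ has uniform moderate growth, and differentiation along the simple root groups of $M$ gives
$W_s(\lbar(x)\gamma)\ll_mH^r\beta^{-m}$ for all $m$, with $r$ fixed. Also $\Phi(\xi-\bar x)\ll_m\alpha^{-m}$.
The integrand is therefore $\ll_mH^{r-m/d}$.
\end{proof}

\subsection{Good representations} \label{sec: good}
The local descent $\des(\pi)$ is the representation of $\tilde G$ generated by the functions
\[
T(W,\Phi)=A^\psi(M(\tfrac12)W,\Phi,\cdot,-\tfrac12).
\]
(At archimedean places we use smooth Fr\'echet representations; spans, tensor products and irreducibility are meant topologically.)
For $\tilde W$ in the $\psi_{\tilde N}^{-1}$-Whittaker model of an irreducible genuine representation of $\tilde G$ let
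\[
\tilde J(\tilde W,W,\Phi,s)=\int_{N'\bs G'}\tilde W(g)A^\psi(W,\Phi,g,s)\,dg,
\]
continued meromorphically (Theorem \ref{thm: RS}). One calls $\pi$ \emph{good}\footnote{In \cite{LM} the term is applied to representations with a
non-zero $\GL_n\times\GL_n$-invariant functional. Our $\pi_v$ have one: each $\pi_i$ has a non-zero linear period \cite[Theorem 4.1]{FJ}, and the resulting
local functionals pass to the induced representation by integration over a closed orbit \cite[\S5.5]{GRS02}. We will not use this fact.}
if for every choice of $\psi$:
\begin{enumerate}
\item $\des(\pi)$ is irreducible;
\item $\tilde J(\tilde W,W,\Phi,s)$ has no pole at $s=\frac12$ when $\tilde W\in\desinv(\pi)$;
\item $\tilde J(\tilde W,W,\Phi,\frac12)=[\tilde W,T(W,\Phi)]$ for a non-degenerate $\tilde G$-invariant pairing $[\cdot,\cdot]$ on
$\desinv(\pi)\times\des(\pi)$.
\end{enumerate}

The regularized integral of a matrix coefficient against a non-degenerate character of $N'$ is defined in \cite[\S2]{LM15}.
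Over a $p$-adic field it is the integral over any large enough compact open subgroup.
Over an archimedean field it is obtained through Jacquet integrals from the convergent integral for a square-integrable representation $\sigma$ of a Levi subgroup.
For an irreducible generic representation it is a non-zero\footnote{At archimedean places this is a statement about $\sigma$, for which the argument is that of
\cite[\S6.3]{SV} and \cite[Remark 5.1]{LM}. The integral, modulo the center, of a Whittaker function of $\sigma$ against a matrix coefficient of $\sigma^\vee$ converges absolutely,
and by Schur orthogonality it is not always zero. Now integrate first over the maximal unipotent subgroup.}
bilinear form which is a Whittaker functional in each variable, and it allows the substitution $u\mapsto u^{-1}$.
Over $F_S$ one takes the tensor product of the local forms.
For good $\pi$, uniqueness of Whittaker functionals then defines $c_\pi\ne0$ by
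\begin{equation} \label{eq: c}
\stint_{N'}[\tilde W(\cdot\,u),\tilde W']\,\psi_{\tilde N}(u)\,du=c_\pi\tilde W(e)\tilde W'(e),\qquad \tilde W\in\desinv(\pi),\ \tilde W'\in\des(\pi).
\end{equation}

\section{The global descent} \label{sec: global}

We return to the notation of Theorem \ref{thm: main} and collect the results which we take from the literature.\footnote{The conventions of \cite{GRS} differ slightly from
those used here. They are compared in \cite[Remarks 6.4 and 6.6]{LM}, where some misprints are also corrected.}
Set
\[
m^S(s)=\frac{L^S(s,\pi)L^S(2s,\pi,\wedge^2)}{L^S(s+1,\pi)L^S(2s+1,\pi,\wedge^2)},\qquad
p^S(s)=\frac{(\Delta^S)^{-1}L^S(s+\frac12,\pi\times\pi)}{L^S(s+1,\pi)L^S(2s+1,\pi,\wedge^2)}.
\]
The function $L^S(s,\pi_i\times\pi_j)$ has a simple pole at $s=1$ if $i=j$, and is finite and non-zero there otherwise \cite{JS,Sh}.
By our hypotheses, $m^S(s)$ and $p^S(s)$ therefore have poles of order exactly $k$ at $s=\frac12$. Denote their leading coefficients by $m^S_{-k}$ and $p^S_{-k}$.
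Since $L^S(2s,\pi,\wedge^2)/L^S(s+\frac12,\pi,\wedge^2)$ tends to $2^{-k}$,
\begin{equation} \label{eq: ratio}
\frac{m^S_{-k}}{p^S_{-k}}=2^{-k}\Delta^S\frac{L^S(\frac12,\pi)}{L^S(1,\pi,\sym^2)}.
\end{equation}

\subsection{The residual representation} \label{sec: residue}
Let $\varphi$ be a function on $M(F)U(\A)\bs G(\A)$ in the space induced from $\pi$, and let $\eisen(\varphi,s)$ be the Eisenstein series
$\sum_{\delta\in P(F)\bs G(F)}\varphi_s(\delta\,\cdot)$.
By \cite[Theorem 2.1]{GRS} and its proof, the limit
\[
\eisen_{-k}\varphi=\lim_{s\to\frac12}(s-\tfrac12)^k\eisen(\varphi,s)
\]
exists, is square-integrable, and has constant term $\lim(s-\frac12)^k(M(s)\varphi)_{-s}$ along $U$, where $M(s)$ is the global intertwining operator.

Call a pair $(\varphi,\Phi)$ \emph{$S$-standard} if $\Phi=\otimes\Phi_v\in\swrz(\A^n)$, the $\psi_N$-coefficient of $\varphi$ is a product $\prod W_v$,
and $(W_v,\Phi_v)=(W_v^\circ,\Phi_v^\circ)$ for $v\notin S$.
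The element $w$ is rational and preserves the restriction of $\psi_N$ to $N\cap M$, so $M(s)$ commutes with taking $\psi_N$-coefficients.
For such a pair, the Gindikin--Karpelevich formula thus gives
\begin{equation} \label{eq: degenerate}
\int_{[N]}\eisen_{-k}\varphi(ug)\psi_N(u)^{-1}\,du=m^S_{-k}\prod_{v\in S}(M_v(\tfrac12)W_v)_{-\frac12}(g_v)\prod_{v\notin S}(W_v^\circ)_{-\frac12}(g_v).
\end{equation}
The space $\Pi$ of all $\eisen_{-k}\varphi$ is a semisimple quotient of a product of standard modules, hence irreducible.
By \eqref{eq: degenerate} it is unramified outside $S$.

\subsection{The descent and the Rankin--Selberg integral}
For an automorphic form $E$ on $G(\A)$ put
\[
\FJ(E,\Phi)(g)=\int_{[V]}E(ug)\sum_{a\in F^n}\omega(ug)\Phi(a)\,du,\qquad g\in\tilde G(\A).
\]
The descent $\tilde\pi$ is generated by these functions for $E\in\Pi$. The descent for $\psi^{-1}$ is its complex conjugate, which realizes $\tilde\pi^\vee$.

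\begin{theorem}[{\cite[Theorems 3.1 and 6.4]{GRS}, \cite[Theorem 2.3]{GJS}}] \label{thm: descent}
The representation $\tilde\pi$ is cuspidal, irreducible and globally $\psi_{\tilde N}$-generic.
For $v\notin S$, the component $\tilde\pi_v$ is a subquotient of an unramified principal series whose Satake parameter, relative to $\psi$, is that of $\pi_v$.
\end{theorem}

Accordingly, the partial $L$-function of $\tilde\pi^\vee\times\pi$, formed relative to $\psi^{-1}$, is $L^S(s,\pi\times\pi)$.
Its integral representation reads as follows.

\begin{theorem}[{\cite{GRS98}, \cite[Theorem 10.4, (10.6), (10.63)]{GRS}; see also \cite{Ka}}] \label{thm: RS}
The local integrals $\tilde J$ converge for $\operatorname{Re}s\gg0$ and are meromorphic. For any $s_0\in\C$ the data can be chosen so that $\tilde J$ has no zero at $s_0$.
Suppose that $(\varphi,\Phi)$ is $S$-standard and that $\tilde\varphi^\vee\in\tilde\pi^\vee$ has Whittaker function $\prod\tilde W_v$,
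where $\tilde W_v$ is $K'_v$-fixed and $\tilde W_v(e)=1$ for $v\notin S$. Then
\begin{equation} \label{eq: RS}
(\FJ(\eisen(\varphi,s),\Phi),\tilde\varphi^\vee)=p^S(s)\prod_{v\in S}\tilde J(\tilde W_v,W_v,\Phi_v,s).
\end{equation}
\end{theorem}

\section{The Whittaker coefficient of the descent} \label{sec: whit}

We now prove the second Euler product.

\begin{proposition} \label{prop: whit}
If $(\varphi,\Phi)$ is $S$-standard, then the restriction to $\tilde G(F_S)$ of the Whittaker function of $\FJ(\eisen_{-k}\varphi,\Phi)$ is
$m^S_{-k}\prod_{v\in S}T(W_v,\Phi_v)$.
\end{proposition}

We first introduce the chain of groups and prove two lemmas about it.

\subsection{A chain of unipotent groups}
Let $\dd_r\subset\Mat_{2n}$ be the space of matrices supported on the entries $(p,q)$ with $q-p=r$, and let $\dd_{\ge r}=\bigoplus_{i\ge r}\dd_i$.
Let $\BB$ consist of the matrices supported in the upper right $n\times n$ block. Let $\CC$ consist of the matrices which vanish at all entries $(p,q)\ne(n,n+1)$ with
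$p\ge n$ and $q\le n+1$. For an integer $j$ define
\[
\BB_j=\BB+\dd_{\ge1-j},\qquad\CC_j=\CC\cap\dd_{\ge1+j},\qquad
\mathfrak{A}_j=\begin{pmatrix}\dd_{\ge1}&\BB_j\\\CC_j&\dd_{\ge1}\end{pmatrix},\qquad R_j=G\cap(I+\mathfrak{A}_j).
\]
Multiplication by $\dd_{\ge1}$ moves entries strictly up or strictly to the right. Moreover, $\BB\CC$ is supported on $p\le n$, $q\ge n+2$, and
$\CC\BB$ on $p\le n-1$, $q\ge n+1$. Therefore
\begin{equation} \label{eq: products}
\begin{aligned}
\dd_{\ge1}\BB_j+\BB_j\dd_{\ge1}&\subset\BB_{j-1},\\
\dd_{\ge1}\CC_j+\CC_j\dd_{\ge1}&\subset\{C\in\CC_{j+1}:C_{n,n+1}=0\},\\
\BB_i\CC_j+\CC_j\BB_i&\subset\dd_{\ge2}+\dd_{\ge2+j-i}.
\end{aligned}
\end{equation}
It follows that $\mathfrak{A}_j^2\subset\mathfrak{A}_{j-1}\cap\mathfrak{A}_j\cap\mathfrak{A}_{j+1}$, and that the form $\lambda$ of \eqref{eq: lambda} vanishes on $\mathfrak{A}_j^2$.
Being an associative algebra of traceless matrices, $\mathfrak{A}_j$ is nilpotent. So $R_j$ is a unipotent group with Lie algebra $\mathfrak{r}_j=\mathfrak{g}\cap\mathfrak{A}_j$,
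and $R_{j-1}\cap R_j$ contains the commutator subgroups of both $R_{j-1}$ and $R_j$.

For a unipotent $F$-subgroup $R$ of $G$ and a rational character $\mu$ of its Lie algebra write
\[
E^{R,\mu}(g)=\int_{[R]}E(rg)\psi(\mu(\log r))^{-1}\,dr,\qquad E_j=E^{R_j,\lambda}.
\]
At one end of the chain $R_{2n}=N$, and $E_{2n}$ is the $\psi_N$-coefficient of $E$.
At the other end $\BB_{1-n}=\BB$ and $\CC_{1-n}=\CC$, so that $R_{1-n}=\gamma N^\sharp\gamma^{-1}$ by \eqref{eq: gamma}.

For $2-n\le j\le2n$ put
\[
\yy_j=\mathfrak{s}\cap\CC\cap\dd_j,\qquad\zz_j=\XX\cap\dd_{j-1}.
\]
Then $R_{j-1}=(R_{j-1}\cap R_j)\rtimes\lbar(\yy_j)$. The trace form makes $\zz_j$ the dual of $(\mathfrak{s}\cap\BB_j)/(\mathfrak{s}\cap\BB_{j-1})$.
Hence the characters of $\mathfrak{r}_j$ which agree with $\lambda$ on $\mathfrak{r}_{j-1}\cap\mathfrak{r}_j$ are
\[
\lambda_z\sm ABCD=\lambda\sm ABCD+\tfrac12\tr(zB),\qquad z\in\zz_j.
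\]
For a matrix $z$ supported on a single diagonal we denote by $z_p$ its entry in row $p$ of that diagonal, or $0$ if there is none.

\subsection{Vanishing}

\begin{lemma} \label{lem: vanish}
Let $E\in\Pi$, $1\le j\le2n$ and $z\in\zz_j(F)$. If $E^{R_j,\lambda_z}\ne0$, then $\sum_p(-1)^pz_p=0$.
\end{lemma}

\begin{proof}
Work over $F_v$ for some $v\notin S$. Since $\pi_v$ is self-dual with trivial central character, it is induced from unramified characters
$\chi_1,\chi_1^{-1},\dots,\chi_n,\chi_n^{-1}$. The tuple $(\chi_i^{\pm1}\abs{\cdot}^{\frac12})_i$ is conjugate to $(\chi_i\abs{\cdot}^{\pm\frac12})_i$ under the Weyl group of $G$.
So the unramified representation $\Pi_v$ is a subquotient of the representation induced from the character $\otimes_i\,\chi_i\circ\det$ of a parabolic subgroup $Q$ of type $\GL_2^n$.

Twisted Jacquet functors are exact, so this induced representation has a non-zero $(R_j,\psi\circ\lambda_z\circ\log)$-equivariant functional.
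For an algebraic action over a $p$-adic field, a non-zero equivariant distribution exists only if some orbit carries one \cite[\S6]{BZ}.
The inducing character is trivial on unipotent elements, so $\psi\circ\lambda_z\circ\log$ is trivial on the stabilizer of some point of $Q\bs G$.
In other words, $\lambda_z$ vanishes on $\mathfrak{r}_j\cap\mathfrak{q}$, where $\mathfrak{q}$ is the Lie algebra of a conjugate of $Q$.
Hence $\lambda_z=\frac12\tr(Y\,\cdot)$ on $\mathfrak{r}_j$ for some $Y$ in $\mathfrak{q}^\perp$, the nilradical of $\mathfrak{q}$.
As $Q$ is the stabilizer of a flag with $2n$ steps, $Y^{2n}=0$.

Grade the algebra $\Mat_{4n}$ by giving the entry $(p,q)$ of the blocks $A$, $B$, $C$, $D$ the degrees $q-p$, $q-p+j$, $q-p-j$, $q-p$.
Since $j\ge1$, we have $\mathfrak{r}_j=\mathfrak{g}_{>0}$, and on this space
\[
\lambda_z=\tfrac12\tr(Y_z\,\cdot),\qquad Y_z=\sm f0z{-f}\in\mathfrak{g}_{-1}.
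\]
Thus $Y\in Y_z+\mathfrak{g}_{\ge0}$, and the component of degree $-2n$ of the equation $Y^{2n}=0$ is $Y_z^{2n}=0$.
The lower left block of $Y_z^{2n}$ is $\sum_{i=0}^{2n-1}(-f)^izf^{2n-1-i}$, and its entry $(2n+1-j,1)$ is $\pm\sum_p(-1)^pz_p$.
\end{proof}

\subsection{The inductive step}

\begin{lemma} \label{lem: step}
For $E\in\Pi$ and $2-n\le j\le2n$ we have, with absolute convergence,
\[
E_{j-1}(g)=\int_{\yy_j(\A)}E_j(\lbar(y)g)\,\psi(\tfrac12y_{n,n+1})\,dy.
\]
\end{lemma}

\begin{proof}
Let $y\in\yy_j\subset\CC_{j-1}$ and $X=\sm ABCD\in\mathfrak{r}_j$. Then
\[
\Ad(\lbar(y))X=\begin{pmatrix}A-By&B\\C+y(A-By)-Dy&D+yB\end{pmatrix}.
\]
By \eqref{eq: products}, $By$ and $yB$ lie in $\dd_{\ge1}$, and then $y(A-By)-Dy$ lies in $\CC_j$ and vanishes at $(n,n+1)$.
So $\lbar(y)$ normalizes $R_j$ and changes $\lambda(X)$ by $-\tr(fBy)$. Since $f$, $B$ and $y$ belong to $\mathfrak{s}$, this says that on $\mathfrak{r}_j$
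\begin{equation} \label{eq: conj}
\lambda\circ\Ad(\lbar(y))=\lambda_{\partial y},\qquad\partial y=-(fy+yf)\in\zz_j.
\end{equation}
In coordinates, $(\partial y)_p=-(y_{p-1}+y_p)$.

If $j\le0$, the free coordinates on $\yy_j$ are $y_{1-j},\dots,y_{n-1}$ (with $y_n=0$), and those on $\zz_j$ are $z_{2-j},\dots,z_n$.
So $\partial:\yy_j\to\zz_j$ is bijective.
If $j\ge1$, then $\yy_j=\mathfrak{s}\cap\dd_j$ and $\zz_j=\mathfrak{s}\cap\dd_{j-1}$. The map $\partial:\dd_j\to\dd_{j-1}$ commutes with $x\mapsto\breve x$,
and it is a bijection onto the hyperplane $\sum(-1)^pz_p=0$. So it maps $\yy_j$ bijectively onto the intersection of $\zz_j$ with this hyperplane.

Let $R=R_{j-1}\cap R_j$ and expand $E^{R,\lambda}$ along the compact abelian group $[R_j/R]$.
By the last paragraph and Lemma \ref{lem: vanish}, each non-zero term is indexed by $\partial y$ for a unique $y$. Using \eqref{eq: conj} and the automorphy of $E$ we get
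\[
E^{R,\lambda}(g)=\sum_{z\in\zz_j(F)}E^{R_j,\lambda_z}(g)=\sum_{y\in\yy_j(F)}E_j(\lbar(y)g).
\]
Since $E$ is smooth, the series converges absolutely and locally uniformly.
Replace $g$ by $\lbar(y')g$ and integrate against $\psi(\frac12y'_{n,n+1})$ over $y'\in[\yy_j]$.
The left-hand side becomes $E_{j-1}(g)$, and the right-hand side unfolds to the asserted integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: whit}]
By equivariance it is enough to evaluate at the identity. Let $E=\eisen_{-k}\varphi$.
Write the theta series as $\sum_{a\in F^n}\omega(a^+u)\Phi(\xi)$, a sum over $N^\sharp(F)\bs N(F)$, and unfold it.
By \eqref{eq: weil} and \eqref{eq: lambda},
\begin{equation} \label{eq: theta}
\begin{aligned}
\whit^{\psi_{\tilde N}}(\FJ(E,\Phi))&=\int_{N^\sharp(F)\bs N(\A)}E(u)\,\psi_{\tilde N}(u)^{-1}\omega(u)\Phi(\xi)\,du\\
&=\int_{\A^n}E_{1-n}(\gamma a^+)\,\Phi(\xi+a)\,da.
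\end{aligned}
\end{equation}
Apply Lemma \ref{lem: step} for $j=2-n,\dots,2n$. The spaces $\yy_j$ have direct sum $\{x\in\XX:\bar x=0\}$,
while $\gamma a^+=\lbar(x)\gamma$ for an $x\in\XX(\A)$ with $\bar x=-a$ and $x_{n,n+1}=0$. We arrive at
\[
\int_{\XX(\A)}E_{2n}(\lbar(x)\gamma)\,\Phi(\xi-\bar x)\,\psi(\tfrac12x_{n,n+1})\,dx,
\]
at first as an iterated integral. By \eqref{eq: degenerate}, the integrand is $m^S_{-k}$ times a product of integrands \eqref{eq: A} with $s=-\frac12$.
Lemma \ref{lem: conv} shows that the integral converges absolutely and equals $m^S_{-k}\prod_{v\in S}T(W_v,\Phi_v)(e)$.
\end{proof}

\begin{remark}
The genericity in Theorem \ref{thm: descent} also follows from this computation, so it need not be quoted.
By \eqref{eq: conj} and the injectivity of $\partial$, the function $B\mapsto E_{j-1}(\ell(B)g)$ on $(\mathfrak{s}\cap\BB_j)(\A)$ gives the Fourier transform
of the integrand in Lemma \ref{lem: step}. Hence $E_j\ne0$ implies $E_{j-1}\ne0$.
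By \eqref{eq: degenerate} we can start with $E_{2n}\ne0$, and then \eqref{eq: theta} is non-zero for a translate of $E$ and a suitable $\Phi$.
\end{remark}

\section{Reduction to the local constants} \label{sec: proof}

We now prove Theorem \ref{thm: main}. Whenever a given place $v$ is under discussion, we are free to choose $S$ so that it contains $v$.

\subsection{Factorization}
Since $\tilde\pi$ is generic, Proposition \ref{prop: whit} (for large $S$) shows that no $\des(\pi_v)$ is zero.
Fix the data at the places of $S$ other than $v$ so that their factors do not vanish at $e$.
The proposition then exhibits $\des(\pi_v)$ as an invariant subspace of the Whittaker model of the irreducible representation $\tilde\pi_v$.
So it is that model, which proves condition (1). In the same way $\desinv(\pi_v)$ is the Whittaker model of $\tilde\pi_v^\vee$.

For any $S$ as in the theorem let $\tilde\pi_S$ be the space of vectors in $\tilde\pi$ fixed by $K'_v$ for all $v\notin S$.
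By Proposition \ref{prop: whit}, restriction of Whittaker functions to $\tilde G(F_S)$ is a non-zero map on $\tilde\pi_S$.
This space is irreducible under $\tilde G(F_S)$, so the map and its analogue for $\psi^{-1}$ are isomorphisms
\begin{equation} \label{eq: iso}
\tilde\pi_S\simeq\bigotimes_{v\in S}\des(\pi_v),\qquad\tilde\pi_S^\vee\simeq\bigotimes_{v\in S}\desinv(\pi_v).
\end{equation}

\subsection{The inner product}
Let $\tilde\varphi^\vee$ correspond to $\otimes\tilde W_v$. As $\tilde\varphi^\vee$ decreases rapidly, the left-hand side of \eqref{eq: RS} has a pole of order at most $k$ at $s=\frac12$.
The pole of $p^S(s)$ has order exactly $k$, so the product of the local integrals is holomorphic there.
Each factor can be chosen without a zero at $\frac12$, so each is holomorphic. This is condition (2). The leading terms of \eqref{eq: RS} give
\[
(\FJ(\eisen_{-k}\varphi,\Phi),\tilde\varphi^\vee)=p^S_{-k}\prod_{v\in S}\tilde J(\tilde W_v,W_v,\Phi_v,\tfrac12).
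\]
Under \eqref{eq: iso} the first argument is $m^S_{-k}\bigotimes_{v\in S}T(W_v,\Phi_v)$, and the Petersson pairing is a product of non-degenerate invariant local pairings.
Varying the data one place at a time gives condition (3). (This use of irreducibility is credited to Ichino in \cite{LM}.) It also shows that
\[
(\tilde\varphi,\tilde\varphi^\vee)=\frac{p^S_{-k}}{m^S_{-k}}\prod_{v\in S}[\tilde W_v,\tilde W'_v]
\]
whenever $\tilde\varphi$ corresponds to $\otimes\tilde W'_v$. Applying \eqref{eq: c} at each $v\in S$, we find
\[
\stint_{N'(F_S)}(\tilde\pi(u)\tilde\varphi,\tilde\varphi^\vee)\psi_{\tilde N}(u)^{-1}\,du=
\frac{p^S_{-k}}{m^S_{-k}}\Big(\prod_{v\in S}c_{\pi_v}\Big)\whit^{\psi_{\tilde N}}(\tilde\varphi)\,\whit^{\psi_{\tilde N}^{-1}}(\tilde\varphi^\vee).
\]
This extends from pure tensors to $\tilde\pi_S\times\tilde\pi_S^\vee$. In view of \eqref{eq: ratio}, it is \eqref{eq: main}.

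\subsection{Other additive characters}
Goodness requires (1)--(3) for every non-trivial character of $F_v$.
The argument above applies to $\psi(b\,\cdot)$ for all $b\in F^*$, and $F^*$ meets every square class of $F_v^*$.
It remains to pass from $\psi_v$ to $\psi'=\psi_v(a^2\,\cdot)$ with $a\in F_v^*$, and this is transport of structure.

Let $d=\diag(a^{2n-1},\dots,a^3,a)$ and $t=\varrho(\diag(d,d))$. Conjugation by $t$ preserves $V$, $V_\gamma$ and $G'$.
It carries $\psi_{\tilde N}$ and $\omega$ to their analogues for $\psi'$, the latter after the substitution $\Phi'(X)=\Phi(aXd^{-1})$, which fixes $\xi$.
The element $h=\gamma t\gamma^{-1}=\varrho(\diag(d,d^*))$ carries $\psi_N$ to $\psi'_N$ and commutes with $w$.
Put $W'_s(g)=W_s(hgt^{-1})$ and $\tilde W'(g)=\tilde W(tgt^{-1})$. Up to constants coming from the measures, passing to the primed data replaces $A^\psi$ and $T$ by their conjugates
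under $t$ and leaves $\tilde J$ unchanged. So (1)--(3) hold for $\psi'$.
(For (2) we need the holomorphy of $\tilde J$ on a fixed right translate of a family $W_s$. The proof above covers this, since the Eisenstein series is then merely translated.)
The proof of Theorem \ref{thm: main} is complete.\qed

\end{document}
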